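# The Threshold for Directed Motion in a Crowded Suspension of Overdamped Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Brownian tracer with diffusion coefficient $D_b$ in a suspension of particles with a larger coefficient $D_a$. Simulations by Schwarcz and Burov [1] indicate directed motion when $D_b/D_a\lesssim0.3$. Existing theories of this threshold expand in the density or in the interaction strength. We give results that need neither expansion. For hard discs we prove that the threshold at short lags is exactly $1/3$ at every density without jammed configurations, for both the mean squared displacement and the relative angle. Below $1/3$, directed motion therefore occurs however crowded the suspension is. The Einstein relation fails on both sides of the threshold. For arbitrary smooth pair forces we derive an exact sum rule and prove that directed motion at short lags is impossible when $D_b/D_a\ge1/2$. A repulsive model shows that the constant $1/2$ is optimal.

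## I. Introduction

An active particle keeps its direction for a while, and pays for this with energy taken from its surroundings. An overdamped particle in equilibrium cannot do so: its successive displacements are never positively correlated. Passive particles coupled to different thermostats lie between these cases. They can demix [2,3], and already for three particles their steady state is in general not of Boltzmann form [4].

Schwarcz and Burov [1] simulated one "cold" disc among "hot" ones. From the angle between successive displacements they inferred directed motion for $D_b/D_a$ below about $0.3$, and attributed it to temporarily correlated pairs.

The closest analytical results concern long-time diffusion. Ilker, Castellana and Joanny [5] showed that, to first order in density, its correction changes sign at $D_b/D_a=1/3$ for equal particles. Jardat, Dahirel and Illien [6] treated dense soft particles by linearizing the density field and expanding in the coupling. Al-Hiyasat, Ro and Tailleur [7] solved linear baths with a zero-temperature tracer. In equilibrium, hard contacts are known to produce terms of order $t^{3/2}$ at short times [8,9]. The obstacle to an exact result in a crowded two-temperature system is that its steady state is unknown.

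Here we show that the threshold at short lags can be found without knowing that state. For hard discs the state enters through one positive number, which cannot affect the sign. For soft particles an entropy identity gives an optimal bound.

Section II defines the model. Sections III and IV treat the mean squared displacement and the relative angle of a hard disc. Section V treats soft particles, and Sec. VI discusses what remains open. Technical proofs are in the Supplemental Material (S.M.).

## II. The Model

A tracer $b$ and bath particles $j=1,\dots,N$ move in a periodic box of side $L$ in $d$ dimensions ($d=2$ in [1]). All mobilities equal one. The noises $B_i$ are independent Brownian motions with variance $2D_it$ per component, and $D_j=D_a$. We write

$$\tau=\frac{D_b}{D_a}\in(0,1),\qquad D=D_a+D_b,\qquad q=\frac{3D_b-D_a}{D},$$

and $Q(u,v)=\sum_iD_i\nabla_iu\cdot\nabla_iv$. The configuration is $X=(r_b,r_1,\dots,r_N)$.

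**Soft particles** obey

$$dr_i=-\nabla_iU\,dt+dB_i. \tag{1}$$

Here $U$ is a sum of smooth, even, periodic pair potentials: a nonconstant one for tracer–bath pairs and an arbitrary one for bath pairs. This includes the Weeks–Chandler–Andersen (WCA) potential of [1] once it is capped at any height and smoothed. The steady state $P$ is unique, smooth, positive and translation invariant.

**Hard discs** (spheres if $d>2$) have diameter $\sigma<L/2$. For a pair $e=\{i,j\}$, let $s_e=|r_i-r_j|-\sigma$ be the gap, modified far from contact to be smooth, positive and periodic. On $\Omega=\{\text{all } s_e\ge0\}$,

$$dX=dB+\sum_e\nabla s_e(X)\,d\ell_e, \tag{2}$$

where $\ell_e$ is continuous, nondecreasing, and grows only when $s_e=0$. We assume that $\Omega$ is nonempty and contains no jammed configuration:

**(J)** If $X\in\Omega$ and $\sum_{e:\,s_e(X)=0}\lambda_e\nabla s_e(X)=0$ with all $\lambda_e\ge0$, then all $\lambda_e=0$.

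For given $N$ and $d$, this excludes only finitely many values of $\sigma/L$ (S.M. I). Under (J), Eq. (2) has a unique strong solution, continuous in the initial point and the noise [10,11]. By compactness it has a steady state $P$, and our results hold for every such state. The contact density

$$\kappa=\lim_{\eta\to0}\frac1\eta\sum_jP(s_{bj}\le\eta)$$

exists and satisfies $0<\kappa<\infty$ (S.M. I).

Let $Y_t$ be the unwrapped displacement of the tracer in the steady state. It has a density, because the noise mode $\sum_iB_i/D_i$ is independent of the differences $B_i-B_j$ and only translates the system. We study $\mathrm{MSD}(\Delta)=\langle|Y_\Delta|^2\rangle$ and the angle $\theta\in[0,\pi]$ between $Y_\Delta$ and $Y_{2\Delta}-Y_\Delta$ [12]. Following [1], motion at lag $\Delta$ is *directed* if $\langle\theta\rangle<\pi/2$.

## III. Mean Squared Displacement

We first describe a collision of two particles across a flat contact with unit normal $n$ and initial gap $y$. With $\xi=n\cdot(B_b-B_1)$, the gap $R$ and the tracer displacement are

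$$R_t=y+\xi_t+2\Lambda_t,\qquad 2\Lambda_t=\max_{u\le t}(-y-\xi_u)_+,\qquad Y_t=B_b(t)+n\Lambda_t. \tag{3}$$

The next statement reduces the many-body problem to Eq. (3). It is proved in S.M. I.

**Proposition 1.** *Let $\Psi(Y,B_b)$ be a rotation-invariant polynomial in the values of the two paths at times 1 and 2, or the relative angle of $Y$ at lag 1. For hard discs, rescale the paths as $Y^\Delta_t=Y_{t\Delta}/\sqrt\Delta$, and likewise $B_b^\Delta$. As $\Delta\to0$,*

$$\big\langle\Psi(Y^\Delta,B_b^\Delta)-\Psi(B_b^\Delta,B_b^\Delta)\big\rangle=\kappa\sqrt\Delta\;I[\Psi]+o(\sqrt\Delta),$$

$$I[\Psi]=\int_0^\infty dy\;E_y\big[\Psi(B_b+n\Lambda,B_b)-\Psi(B_b,B_b)\big].$$

We use two facts about Eq. (3). First, as in [2], the tracer noise splits as

$$B_b=a\,\xi\,n+\zeta,\qquad a=D_b/D, \tag{4}$$

where $\zeta$ is a nondegenerate centered Gaussian process independent of $\xi$. Note that $q=4a-1$. Second, $R$ is a reflected Brownian motion, so it is stationary and reversible under the measure $dy$. The variable $\Lambda_1$ is proportional to its local time at zero, and is unchanged by reversal of $[0,1]$.

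To test the Einstein relation, switch on a constant force $f$ on the tracer at time zero. Let $\mu(\Delta)=\sum_\alpha\partial\langle Y_\Delta^\alpha\rangle/\partial f_\alpha$ at $f=0$. In equilibrium, $\mathrm{MSD}=2D_b\mu$.

**Theorem 1.** *For hard discs at any density satisfying (J), as $\Delta\to0$,*

$$\mathrm{MSD}(\Delta)=2dD_b\Delta+\frac{2\kappa\sqrt D}{3\sqrt\pi}\,(D_a-3D_b)\,\Delta^{3/2}+o(\Delta^{3/2}), \tag{5}$$

$$\mathrm{MSD}(\Delta)-2D_b\,\mu(\Delta)=\frac{2\kappa\sqrt D}{3\sqrt\pi}\,(D_a-D_b)\,\Delta^{3/2}+o(\Delta^{3/2}). \tag{6}$$

*Proof.* The variable $m=\max_{u\le1}(-\xi_u)$ is the modulus of a centered Gaussian of variance $2D$. Hence

$$A:=\int dy\,E_y\Lambda_1^2=\frac{E\,m^3}{12}=\frac{2D^{3/2}}{3\sqrt\pi}.$$

Reversibility gives $\int dy\,E_y[\Lambda_1(R_1-R_0)]=0$, so $\int dy\,E_y[\Lambda_1\xi_1]=-2A$. By Eq. (4),

$$\int dy\,E_y[\Lambda_1\,n\cdot B_b(1)]=-2aA.$$

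Therefore $I[\,|Y_1|^2]=(1-4a)A$, and Proposition 1 gives Eq. (5).

The force replaces $B_b(t)$ by $B_b(t)+ft$. The Cameron–Martin formula then gives $2D_b\mu(\Delta)=\langle Y_\Delta\cdot B_b(\Delta)\rangle$. Since $I[Y_1\cdot(Y_1-B_b(1))]=(1-2a)A$, Eq. (6) follows. ∎

The Einstein relation thus fails for every $\tau<1$, whether or not the MSD is enhanced. The ratio of the leading corrections in Eqs. (5) and (6) is $(1-3\tau)/(1-\tau)$, independently of density.

## IV. Relative Angle

The displacements are not Gaussian, so the MSD does not determine the sign of $\pi/2-\langle\theta\rangle$. Nevertheless the threshold is the same.

**Theorem 2.** *For hard discs at any density satisfying (J), as $\Delta\to0$,*

$$\frac\pi2-\langle\theta\rangle=\kappa\sqrt{D\Delta}\;\Phi(\tau)+o(\sqrt\Delta). \tag{7}$$

*The function $\Phi$ depends only on $\tau$ and $d$. It is positive for $\tau<1/3$, zero at $\tau=1/3$, and negative for $\tau>1/3$.*

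*Proof.* We compute $I[\pi/2-\theta]$. The free term in $I$ vanishes, because the second free displacement is symmetric and independent of the first. In the remaining term we condition on the gap $z=R_1$ at the middle time. Its distribution is again $dz$, and given $z$ the two displacements are independent.

For real $p$, let $V_p(z)$ denote $B_b(1)+p\,n\Lambda_1$ for a collision started at gap $z$. The second displacement has the law of $V_1(z)$.

For the first displacement, reverse time on $[0,1]$. The reversed gap starts at $z$ and is driven by a Brownian motion $\hat\xi$, with $\hat\xi_1=R_0-R_1-2\Lambda_1$. Comparison with Eq. (3) gives $\xi_1=-\hat\xi_1-4\Lambda_1$. By Eq. (4),

$$-Y_1=a\,\hat\xi_1n-\zeta_1+(4a-1)\,n\Lambda_1. \tag{8}$$

Thus $-Y_1$ has the law of $V_q(z)$.

Now let $u$ be a uniformly random unit vector. The plane normal to $u$ separates two vectors $v,v'$ at angle $\theta$ with probability $\theta/\pi$ (see, e.g., [13]). Hence

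$$\frac\pi2-\theta=\frac\pi2\,E_u\big[\operatorname{sgn}(u\cdot v)\operatorname{sgn}(u\cdot v')\big]. \tag{9}$$

With $m_p(z,u)=E\operatorname{sgn}(u\cdot V_p(z))$, we obtain

$$I[\pi/2-\theta]=-\frac\pi2\,E_u\int_0^\infty dz\;m_q(z,u)\,m_1(z,u)=:\sqrt D\,\Phi(\tau).$$

The last form follows by measuring lengths in units of $\sqrt D$.

We have $m_0=0$, and $u\cdot V_p=u\cdot V_0+p\,(u\cdot n)\Lambda_1$ with $\Lambda_1\ge0$. So $m_p$ has the sign of $p\,(u\cdot n)$. The sign is strict when this product is nonzero: $\Lambda_1>0$ with positive probability, and given $\xi$ the variable $u\cdot V_0$ is a nondegenerate Gaussian. Hence $\Phi$ has the sign of $-q$. ∎

Equation (8) explains the threshold. Forward in time, a collision pushes the tracer away from its partner. Backward in time, the push is multiplied by $q$. For $q<0$, a tracer found near a neighbor has typically been moving away from it already, and it continues to do so.

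The conclusion carries over to the unmodified WCA potential with cutoff $\sigma$ and strength $\epsilon$ (S.M. II).

**Corollary.** *Assume (J) and $\tau\ne1/3$. Fix a sufficiently small lag and any measurement time. Start the WCA system from a hard-disc steady state. For all sufficiently large $\epsilon$, the time and ensemble average of $\pi/2-\theta$ has the sign of $1/3-\tau$.*

## V. Temporally Correlated Pairs

Soft particles can interact with several neighbors at once, and we now ask how far this can move the threshold. Let $f_{ij}$ be the force on $i$ due to $j$, and let $F=\sum_jf_{bj}$. With $j,k$ running over the bath, define

$$\omega=\frac{\sum_j\langle|f_{bj}|^2\rangle}{\langle|F|^2\rangle},\qquad 
\Xi_b=\sum_{j\ne k}\langle f_{bj}\cdot f_{bk}\rangle,\qquad 
\Xi_a=\sum_{j\ne k}\langle f_{jb}\cdot f_{jk}\rangle.$$

Let $\mathcal L$ be the generator of Eq. (1). The time-reversed steady process has the same noise strengths, and its tracer drift is $\hat F=-F+2D_b\nabla_b\ln P$ [14]. Itô's formula gives

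$$\mathrm{MSD}(\Delta)=2dD_b\Delta+2\int_0^\Delta\langle Y_t\cdot F(X_t)\rangle\,dt.$$

Expressing $Y_t$ through the reversed drift, we find

$$\mathrm{MSD}(\Delta)=2dD_b\Delta+2\int_0^\Delta(\Delta-t)Z(t)\,dt,\qquad Z(t)=-\langle\hat F\cdot e^{t\mathcal L}F\rangle. \tag{10}$$

Integration by parts gives $Z_0:=Z(0)=\langle|F|^2\rangle-2D_b\langle\nabla_b^2U\rangle$. Identities of this type are standard [15]. What is needed is the sign of $Z_0$.

**Theorem 3.** *For soft particles at any density, as $\Delta\to0$,*

$$\mathrm{MSD}=2dD_b\Delta+Z_0\Delta^2+o(\Delta^2),\qquad \frac\pi2-\langle\theta\rangle=\frac{Z_0\Delta}{2dD_b}+o(\Delta).$$

*(i) The following sum rule holds:*

$$Z_0=-q\,\langle|F|^2\rangle+\frac{2D_b}{D}\,(\Xi_b-\Xi_a). \tag{11}$$

*(ii) With $\Theta(x)=1-2\tau(1+x)/(\tau+x)$,*

$$\Theta(1/N)\le\frac{Z_0}{\langle|F|^2\rangle}\le\Theta(\omega). \tag{12}$$

*In particular, $Z_0<0$ whenever $\tau\ge1/2$, and $Z_0>0$ whenever $\tau<1/(N+2)$.*

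*(iii) If bath particles do not interact with each other, then $Z_0\le-q\langle|F|^2\rangle$. In that case $Z_0<0$ for all $\tau>1/3$.*

*Proof.* The MSD expansion follows from Eq. (10). Given $X_0$, we have $Y_\Delta=B_b(\Delta)+F\Delta+O(\Delta^{3/2})$ in every $L^p$. The error exceeds $\Delta^{5/4}$ with probability $O(\Delta)$, and otherwise changes the sign of $u\cdot Y_\Delta$ with probability $O(\Delta^{3/4})$. So, uniformly,

$$E[\operatorname{sgn}(u\cdot Y_\Delta)\mid X_0]=(u\cdot F)\sqrt{\Delta/(\pi D_b)}+O(\Delta^{3/4}).$$

The same holds backward in time with $\hat F$. Conditioning on the middle configuration and using Eq. (9) gives the expansion of $\langle\theta\rangle$.

(i) Let $U_b$ be the interaction energy of the tracer. The identity $\langle\mathcal LU_b\rangle=0$ reads

$$D\langle\nabla_b^2U\rangle=\langle|F|^2\rangle+\sum_j\langle|f_{bj}|^2\rangle+\Xi_a=2\langle|F|^2\rangle-\Xi_b+\Xi_a.$$

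Substitution into $Z_0$ gives Eq. (11).

(ii) Compare $P$ with the Gibbs state of the hot bath by setting $\varphi=\ln P+U/D_a$. The probability currents are $-D_aP\nabla_j\varphi$ for the bath and $P[(1-\tau)F-D_b\nabla_b\varphi]$ for the tracer. Stationarity therefore means that, for every smooth $G$,

$$(1-\tau)\langle F\cdot\nabla_bG\rangle=\langle Q(\varphi,G)\rangle. \tag{13}$$

Put $H=\langle F\cdot\nabla_b\varphi\rangle=\langle\nabla_b^2U\rangle-\langle|F|^2\rangle/D_a$. Then

$$Z_0=(1-2\tau)\langle|F|^2\rangle-2D_bH. \tag{14}$$

Taking $G=\varphi$ in Eq. (13) gives $(1-\tau)H=\langle Q(\varphi,\varphi)\rangle$. Taking $G=-U_b$ and using the Cauchy–Schwarz inequality gives

$$(1-\tau)^2\langle|F|^2\rangle^2\le(1-\tau)H\,(D_b+\omega D_a)\langle|F|^2\rangle.$$

This is a positive lower bound on $H$.

For an upper bound, translation invariance gives $\nabla_b\varphi=-\sum_j\nabla_j\varphi$. Hence

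$$(1-\tau)H\ge\Big(D_b+\frac{D_a}N\Big)\langle|\nabla_b\varphi|^2\rangle\ge\Big(D_b+\frac{D_a}N\Big)\frac{H^2}{\langle|F|^2\rangle}. \tag{15}$$

Inserting the two bounds into Eq. (14) gives Eq. (12). The sign statements follow from $\Theta(x)=[x-(2x+1)\tau]/(\tau+x)$.

(iii) Here $\Xi_a=0$, and $\Xi_b=(1-\omega)\langle|F|^2\rangle$. Equation (11) becomes

$$Z_0/\langle|F|^2\rangle=1-2\tau(1+\omega)/(1+\tau).$$

This is at most $\Theta(\omega)$ only if $\omega\ge1$. So $\Xi_b\le0$, and Eq. (11) gives the claim. ∎

Equation (11) makes the pair mechanism proposed in [1] quantitative. The threshold differs from $1/3$ only through the difference of two three-body force correlations, one centered on the tracer and one on its partner.

For an isolated pair ($N=1$), $P\propto e^{-2U/D}$, so $\hat F=qF$. The separation is reversible, and $Z(t)$ has the sign of $-q$ at all times. At $\tau=1/3$ the reversed tracer has no drift, so its path is exactly a free Brownian motion. This strengthens the transparency of the bath noted in [5], and resembles the Brownian Burke theorem [16].

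The constant $1/2$ in Theorem 3 cannot be lowered, even for identical repulsive particles (S.M. III).

**Theorem 4.** *Let $L=2\pi$, and let every pair interact through $V(r)=(2gD_a/N)\sum_\alpha\cos r_\alpha$, with fixed $g>0$. As $N\to\infty$,*

$$NZ_0\to\frac{2d\,g^2D_a^2\,[1+g-(3+2g)\tau]}{(1+g)(1+g+\tau)},\qquad Z(t)=Z_0e^{-\Gamma t}+O(N^{-3/2}), \tag{16}$$

*uniformly in $t$, where $\Gamma=D+gD_a$.*

The threshold $(1+g)/(3+2g)$ takes every value between $1/3$ and $1/2$. The same combination appears in the linearized theory of [6], Eq. (27); here it is derived from the particle dynamics. Inserting Eq. (16) into Eq. (10) gives, at each fixed lag, the active-particle form of the MSD that was used as a fit in [1].

## VI. Discussion

For hard discs, the unknown steady state enters the leading short-lag behavior only through $\kappa>0$. The order parameter of [1], which is $\pi/2-\langle\theta\rangle$ maximized over lags, is therefore positive for every $\tau<1/3$ at every density satisfying (J). Caging can hide directed motion at a given lag, but cannot remove it at all lags.

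The value $1/3$ is not common to all repulsive suspensions. Over all smooth pair forces and densities, the supremum of the ratios that allow directed motion at short lags is exactly $1/2$.

These results have limits. The error terms in Theorems 1–3 are not claimed to be uniform in $N$ or in the density, although the thresholds $1/3$ and $1/2$ depend on neither. For hard discs at exactly $\tau=1/3$, the sign of the next term is undetermined. We have not excluded directed motion at long lags above the thresholds. The long-time diffusion coefficient at finite density remains an open problem.

## Supplemental Material

### I. Proof of Proposition 1

Constants $C,c>0$ may depend on the system, but not on $\Delta$.

**Condition (J).** Jammed configurations are the balanced configurations of [17]. Fix a contact graph and the periodic images involved; there are finitely many choices. The pairs $(X,\sigma)$ at which this graph is balanced form a semialgebraic set. It has finitely many components, each connected by piecewise smooth paths. Along such a path every contact has length $\sigma$, so $\dot\sigma\sum_e\lambda_e=\sum_e\lambda_e\nabla s_e\cdot\dot X=0$. Thus only finitely many $\sigma$ occur.

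**Lemma 1.** *There is $\beta_0>0$ with the following property. If $B$ stays within $\beta\le\beta_0$ of its initial value on a time interval, then $X$ and $\ell=\sum_e\ell_e$ change by at most $C\beta$ on that interval.*

*Proof.* By (J), separation of convex sets and compactness, there are $\rho,c>0$ such that each $x\in\Omega$ has a unit vector $v$ with $v\cdot\nabla s_e(x')\ge c$ whenever $|x'-x|\le\rho$ and $s_e(x')\le0$. Taylor's formula also gives

$$(x'-x)\cdot\nabla s_e(x')\le s_e(x')-s_e(x)+C|x'-x|^2. \tag{S1}$$

Start the interval at time 0. Put $K=X-X_0-B$ and $m=\sup_{u\le t}|X_u-X_0|$. While $m\le\rho$, we have $c\ell\le v\cdot K\le m+\beta$. By Eq. (S1),

$$|K_t|^2=2\int_0^t(X-X_0-B)\cdot dK\le C(m^2+\beta)\,\ell.$$

Thus $m^2\le2\beta^2+C(m^2+\beta)(m+\beta)$. For small $\rho$ and $\beta_0$ this implies $m\le C\beta$. Decreasing $\beta_0$ further ensures that $m$ never reaches $\rho$. ∎

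Write $h=\sqrt\Delta\le1$ and $B_t=hB'_{t/\Delta}$. Cut $[0,2]$ at the successive times at which $B'$ has moved by $\beta_0$. The number of pieces has all moments finite. Lemma 1 then gives

$$\sup_{t\le2\Delta}\big(|X_t-X_0|+|B_t|\big)+\ell(2\Delta)\le Mh, \tag{S2}$$

where $M$ depends only on $B'$ and has all moments finite.

Define finite measures $\nu_e(\cdot)=E\int_0^1\mathbf 1(X_t\in\cdot)\,d\ell_e$, and let $\mathcal A=\sum_iD_i\nabla_i^2$. Itô's formula in the steady state gives, for smooth $G$,

$$\langle\mathcal AG\rangle+\sum_{e'}\int\nabla s_{e'}\cdot\nabla G\,d\nu_{e'}=0. \tag{S3}$$

**Lemma 2.**

*(a) $P(s_e\le\eta)\le C\eta$.*

*(b) Every $\nu_e$ gives zero mass to configurations with two or more contacts.*

*(c) For $e=\{b,j\}$, $h^{-1}$ times the law of $(s_e/h,X)$ converges vaguely to $(2/D)\,dy\otimes\nu_e$.*

*(d) $\kappa=(2/D)\sum_j\nu_{bj}(\Omega)>0$.*

Part (b) is a version of the boundary property of Reiman and Williams [18]. We give a direct proof for the present geometry.

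*Proof.* (a) Take smooth $\chi$, and smooth $f$ with compact support in $[0,\infty)$. Put $\psi(y)=\int_y^\infty(y'-y)f(y')\,dy'$ and $G=h\psi(s_e/h)\chi$. For $e=\{i,j\}$ and small $h$,

$$\mathcal AG=\frac{D_i+D_j}{h}f(s_e/h)\,\chi+O(1)\,\mathbf 1_{s_e\le Ch},\qquad \nabla G=\psi'(s_e/h)\,\chi\nabla s_e+O(h). \tag{S4}$$

Choose $\chi=1$ and $f\ge\mathbf 1_{[0,1]}$. Equation (S3) gives (a).

(b) Take distinct pairs $e,e''$. Near $\{s_e=s_{e''}=0\}$ their gradients are linearly independent. Gram–Schmidt orthogonalization with respect to $Q$ gives smooth real functions $c_1$ and $c_2>0$ such that

$$z=s_e+i\,c_2\,(s_{e''}-c_1s_e)\qquad\text{satisfies}\qquad Q(z,z)=O(|z|).$$

Here $Q$ is extended bilinearly. Take $\chi$ supported in this neighborhood, and set

$$G=\chi\operatorname{Re}\gamma(z),\qquad \gamma(z)=-\frac{h^2}{h+z}.$$

Since $\operatorname{Re}z\ge0$ on $\Omega$, we have $|\gamma|\le h$, $|\gamma'|\le1$ and $|z\gamma''|\le2$. As $h\to0$, $\gamma'\to\mathbf 1_{z=0}$ and $z\gamma''\to0$ pointwise.

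The only term of $\mathcal AG$ containing $\gamma''$ is $\chi\operatorname{Re}[\gamma''Q(z,z)]$. So $\mathcal AG$ is bounded, and it tends to zero outside $\{z=0\}$, which is $P$-null by (a). Also $\nabla G\to\mathbf 1_{z=0}\,\chi\nabla s_e$ boundedly. Equation (S3) yields

$$\sum_{e'}\int_{s_e=s_{e''}=0}\chi\,\nabla s_{e'}\cdot\nabla s_e\,d\nu_{e'}=0.$$

Let $\nu=\sum_e\nu_e$ and $\lambda_e=d\nu_e/d\nu$, so that $\sum_e\lambda_e=1$. Since $\chi$ is arbitrary, at $\nu$-almost every point with several contacts the vector $\sum_{e'}\lambda_{e'}\nabla s_{e'}$ is orthogonal to $\nabla s_e$ for every contact $e$. It is then orthogonal to itself, which contradicts (J).

(c) Insert Eq. (S4) into Eq. (S3), and use (a), (b), $|\nabla s_e|^2=2$ and $\psi'(0)=-\int f$. This gives

$$\frac Dh\langle f(s_e/h)\chi\rangle\to2\int f\,dy\int\chi\,d\nu_e.$$

(d) The formula follows from (c). Suppose $\kappa=0$. Then almost surely the tracer moves freely during $[0,1]$, and the proof of Lemma 1 applies to the bath coordinates alone. With positive probability the bath noise is so small that particle 1 moves by less than $\sigma/2$. Independently, with positive probability the tracer ends within $\sigma/2$ of $r_1(0)$. The two would overlap, which is impossible. ∎

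**Proof of Proposition 1.** Let $\delta_h(x)$ be the conditional expectation, given $X_0=x$, of the difference of the two $\Psi$ terms. This difference vanishes unless the tracer collides. By Eq. (S2), a collision requires $y:=\min_js_{bj}(x)/h\le CM$. Since $\Psi$ has polynomial growth,

$$|\delta_h(x)|\le C(1+y)^{-3}.$$

By Lemma 2(a), the region $y>y_0$ contributes $O(y_0^{-2})$ to $h^{-1}\langle\delta_h\rangle$, uniformly in $h$.

Now let $x_h\to x$, where $e=\{b,j\}$ is the only contact of $x$, and let $s_e(x_h)/h\to y$. Let $n$ point from $j$ to $b$ at $x$. For fixed $B'$ and small $h$, Eq. (S2) shows that only $e$ can collide. Taylor expansion gives, uniformly for $t\le2$,

$$\frac{s_e(X_{t\Delta})}h=y+n\cdot(B'_b-B'_j)(t)+\frac{2\ell_e(t\Delta)}h+o(1).$$

The one-dimensional reflection map is continuous, so $\ell_e(t\Delta)/h\to\Lambda_t$ and $Y^\Delta\to B'_b+n\Lambda$. The limiting displacements are almost surely nonzero by Eq. (4). By dominated convergence, $\delta_h(x_h)$ tends to the integrand of $I[\Psi]$ at $y$. Rotation invariance makes this limit independent of $n$.

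Finally, partition $\Omega$ according to the index $j$ that minimizes $s_{bj}$. By Lemma 2(b), the convergence just proved holds at almost every point of the limit measure in Lemma 2(c). The extended continuous mapping theorem [19], the tail bound and Lemma 2(d) give $h^{-1}\langle\delta_h\rangle\to\kappa I[\Psi]$. ∎

### II. The Stiff WCA Limit

Shift the WCA potential so that it vanishes at its cutoff. The dynamics $X^\epsilon$ has the form (2), with $d\ell_e^\epsilon$ equal to the pair force times $dt$. Couple it to the hard-disc solution $X$ through the same initial point and noise.

While all overlaps are small, the pair energies are comparable to $\epsilon(-s_e)_+^2$. By (J), $c\epsilon U\le|\nabla U|^2\le C\epsilon U$. The second derivatives of $U$ are $O(\epsilon)$. Hence $\mathcal Le^{\alpha U}\le C\epsilon$ for a small fixed $\alpha>0$. By optional stopping, $U$ reaches $\sqrt\epsilon$ before time $t$ with probability at most $(1+C\epsilon t)e^{-\alpha\sqrt\epsilon}$.

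Outside this event, all overlaps are at most $\eta=C\epsilon^{-1/4}$. The proof of Lemma 1 then applies with $\beta+\eta$ in place of $\beta$. It bounds $\ell^\epsilon(t)$ by a function of the noise that does not depend on $\epsilon$. Equation (S1) gives

$$d|X^\epsilon-X|^2\le C|X^\epsilon-X|^2\,d(\ell+\ell^\epsilon)+2\eta\,d\ell.$$

By Gronwall's inequality, $X^\epsilon\to X$ uniformly on $[0,t]$ in probability. The angle is bounded and continuous at nonzero displacements, so its time and ensemble average converges to the hard-disc value. Theorem 2 now gives the Corollary. ∎

### III. Proof of Theorem 4

The Cartesian components are independent, so take $d=1$ and multiply $Z$ by $d$ at the end. Put

$$J=\frac{2gD_a}{N},\qquad z_k=\frac1{\sqrt N}\sum_je^{ik(r_j-r_b)},\qquad w=z_1+N^{-1/2}.$$

Then $z_0=\sqrt N$, $F=-J\sqrt N\operatorname{Im}z_1$ and $\partial_b^2U=-J\sqrt N\operatorname{Re}z_1$. Direct differentiation gives

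$$\mathcal Lz_k=-k^2Dz_k+\frac{kgD_a}{\sqrt N}\big[\bar wz_{k+1}-wz_{k-1}+2iz_k\operatorname{Im}z_1\big], \tag{S5}$$

$$Q(z_k,z_l)=-kl\big(D_bz_kz_l+D_az_{k+l}/\sqrt N\big).$$

**Moments.** Using $|z_k|\le\sqrt N$, we find

$$\mathcal L|z_1|^2\le-2D_a|z_1|^2+C,$$

$$\mathcal L|z_k|^2\le-k^2D_a|z_k|^2+C_k(1+|z_1|^2)\qquad(k\ge2).$$

Also $Q(|z_k|^2,|z_k|^2)\le4k^2D_a|z_k|^2$. The identities $\langle\mathcal L|z_k|^{2p}\rangle=0$ and Hölder's inequality bound every moment uniformly in $N$, first for $k=1$ and then for each $k\ge2$.

**The coefficient $Z_0$.** Up to errors $O(N^{-1/2})$ in every $L^p(P)$, we now have

$$\mathcal Lz_1=-\Gamma z_1,\qquad \mathcal L|z_1|^2=-2(1+g)D_a|z_1|^2+2D_a,$$

$$\mathcal Lz_1^2=-2(\Gamma+D_b)z_1^2,\qquad \mathcal L(\bar z_1z_2)=-(\Gamma+4D_a)\bar z_1z_2.$$

Averaging gives $\langle|z_1|^2\rangle\to1/(1+g)$, $\langle z_1^2\rangle\to0$ and $\langle\bar z_1z_2\rangle\to0$. Hence $\langle(\operatorname{Im}z_1)^2\rangle\to1/[2(1+g)]$.

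The real part of the exact identity $\langle\mathcal Lz_1\rangle=0$, taken from Eq. (S5), then gives

$$\Gamma\sqrt N\,\langle\operatorname{Re}z_1\rangle\to-gD_a\,\frac{2+g}{1+g}.$$

Substitution into

$$Z_0=J^2N\langle(\operatorname{Im}z_1)^2\rangle+2D_bJ\sqrt N\,\langle\operatorname{Re}z_1\rangle$$

proves the first part of Eq. (16).

**Time dependence.** In $L^2(P)$ we have $\|F\|=O(N^{-1/2})$ and $\|\mathcal LF+\Gamma F\|=O(N^{-1})$. Since $e^{t\mathcal L}$ is a contraction, Duhamel's formula gives $\|e^{t\mathcal L}F-e^{-\Gamma t}F\|=O(N^{-1})$ uniformly in $t$.

Equation (15) and $H\le\|F\|\,\|\nabla_b\varphi\|$ give $D_b\|\nabla_b\varphi\|\le\|F\|$. Therefore $\hat F=(2\tau-1)F+2D_b\nabla_b\varphi$ has norm $O(N^{-1/2})$. The second part of Eq. (16) follows from Eq. (10). ∎
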